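\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newcommand\cS{\mathcal S}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cP{\mathcal P}
\newcommand\CI{\mathcal C^{\infty}}
\newcommand\bZ{\overline Z}
\newcommand\bom{\overline\omega}
\newcommand\dbb{\overline\partial_b}
\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\Rind}{R-Ind}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Relative Index Conjecture\\ without an Index Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of Epstein's theorem that the relative index is bounded
above on the embeddable deformations of an embeddable, strictly pseudoconvex
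CR-structure on a compact 3-manifold. The bound comes from the sign of the
quadratic form $\int\alpha\wedge d\alpha$. No index formula is needed, and
nothing about the topology of fillings.
\end{abstract}

\section{A Direct Proof of the Relative Index Conjecture}

The purpose of this note is to deduce the following theorem of
Epstein~\cite{EpIV} from Stokes' theorem, the Dirichlet problem, and the
classical estimates for $\dbb$ on a single CR-manifold.

\begin{theorem}\label{main}
Fix an embeddable CR-structure, with Szeg\H o projector $\cS_0$, on a compact,
co-oriented contact 3-manifold $(Y,H)$. There is a constant $M$ such that
\begin{equation}
  \Rind(\cS_0,\cS_1)\le M
\end{equation}
whenever $\cS_1$ is the Szeg\H o projector of an embeddable deformation of this
structure with the same plane field $H$.
\end{theorem}

A deformation of the reference structure $T^{0,1}_bY$ is the graph of a smooth
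bundle map $\Phi:T^{0,1}_bY\to T^{1,0}_bY$ with $\|\Phi\|_{L^\infty}<1$. No
further smallness is assumed. A structure is \emph{embeddable} if it is the
strictly pseudoconvex boundary of a compact complex surface. The range $\cH_j$
of $\cS_j$ consists of the square integrable CR-functions. The relative index,
introduced in~\cite{Ep98}, is the index of the Fredholm operator
$\cS_1:\cH_0\to\cH_1$, and does not depend on the choice of volume form. Thus
\begin{equation}\label{rind}
  \Rind(\cS_0,\cS_1)=\dim(\cH_0\cap\cH_1^\perp)-\dim(\cH_1\cap\cH_0^\perp).
\end{equation}
The main application is also due to Epstein.

\begin{corollary}
A deformation that is a $\CI$-limit of embeddable deformations is embeddable.
\end{corollary}

\begin{proof}[Proof of the Corollary]
We repeat the deduction in~\cite{EpIV}. By Theorem~E of~\cite{Ep98},
embeddability passes to the $\CI$-limit of a sequence of deformations with sup
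norms at most $\frac14$ and relative indices bounded above. Take a sufficiently
late term of the given sequence as the reference structure. The remaining terms
then satisfy the first condition, and Theorem~\ref{main} supplies the second.
\end{proof}

The proof of Theorem~\ref{main} in~\cite{EpIV} starts from a formula for the
relative index in terms of fillings, the outcome of the theory of subelliptic
boundary problems completed in~\cite{EpIII}. Its terms are estimated with the
help of the Stein deformation theorem of Bogomolov and de
Oliveira~\cite{BdO}. Boutet de Monvel, Leichtnam, Tang and Weinstein~\cite{BLTW}
found another route to a relative index formula, through equivariant Toeplitz
operators and $K$-theory.

We argue differently. The obstruction to correcting an element of $\cH_0$ to an
element of $\cH_1$ is a form in $\ker\dbb^*$. The quadratic form
$\int\alpha\wedge d\alpha$ is non-positive on these obstructions if the
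deformation is embeddable (Lemma~\ref{neg}, a version of a theorem of
Takeuchi~\cite{Tak}). On the other hand it is positive on a fixed subspace of
finite codimension in $\ker\dbb^*$ (Lemma~\ref{pos}). This codimension is the
constant $M$. An a priori estimate (Lemma~\ref{fred}) justifies the dimension
count for deformations of any size.

\medskip\noindent
{\bf Notation and classical estimates:}\,
Let $\theta$ be a contact form for which the reference structure has positive
Levi form, and let $T$ be its Reeb field. We orient $Y$ and define the $L^2$
product $(\cdot,\cdot)$ by $dV=\theta\wedge d\theta$. Locally we choose $Z$
spanning $T^{1,0}_bY$ so that the coframe $\theta,\omega,\bom$ dual to $T,Z,\bZ$
satisfies $d\theta=i\omega\wedge\bom$. A $(0,1)$-form is a multiple of $\bom$,
and in local formulas we identify it with its coefficient. The operators $\dbb$
and $\dbb^*$ always belong to the reference structure:
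\[
  \dbb u=\bZ u,\qquad \dbb^*v=\bZ^*v=-Zv+\kappa v,
\]
where $\kappa$ is a smooth function. Let $\cK$ be the kernel of $\dbb^*$ in
$L^2$. We write $W^s$ for the ordinary $L^2$-Sobolev spaces, $\|\cdot\|_s$ for
their norms, and $\|\cdot\|=\|\cdot\|_0$.

For a smooth function $w$ supported in a chart we have
\[
  i\,d(\overline w\,\theta\wedge dw)
  =\bigl(|Zw|^2-|\bZ w|^2+i\overline w\,Tw\bigr)\,dV,
\]
and therefore
\begin{equation}\label{basic}
  \|Zw\|^2-\|\bZ w\|^2=(-iTw,w).
\end{equation}
We also have the standard subelliptic estimate, see~\cite{FK},
\begin{equation}\label{sub}
  \|w\|_{1/2}\le C\bigl(\|Zw\|+\|\bZ w\|+\|w\|\bigr).
\end{equation}
The only other result from CR-analysis used in the proof is Kohn's Hodge
decomposition~\cite{Kohn85,Kohn86}; see also~\cite{BG,Christ}. We apply it to
the reference structure alone.

\begin{theorem}[Kohn]\label{kohn}
On a compact, embeddable, strictly pseudoconvex CR 3-manifold, $\dbb$ has closed
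range in $L^2$. Every square integrable $(0,1)$-form $g$ can be written uniquely
as
\begin{equation}\label{hodge}
  g=\dbb u+f,\qquad u=\dbb^*v,\qquad f\in\cK,\qquad v\perp\cK,
\end{equation}
and for each $s\ge0$,
\begin{equation}\label{est}
  \|v\|_{s+1}+\|u\|_{s+1/2}+\|f\|_s\le C_s\|g\|_s .
\end{equation}
\end{theorem}

Note that $u\perp\cH_0$. If $g=\dbb h$ with $h$ smooth, then $\cS_0h=h-u$ is
smooth. Hence $\cH_0\cap\CI$ is dense in $\cH_0$. From now on we fix $s=5$, so
that $W^s\subset\mathcal C^{3,1/4}$.

Given a deformation, write $\Phi(\bZ)=\phi Z$. For a complex 1-form $\beta$, the
$(0,1)$-form $\beta^\Phi=\beta(\bZ+\phi Z)\,\bom$ is independent of the frame.
We put
\[
  Lu=(du)^\Phi=\bZ u+\phi Zu,
\]
so that the CR-functions of the deformation are the solutions of $Lu=0$. To a
$(0,1)$-form $f$ we attach the real 1-form
$\alpha_f=f\bom+\overline f\omega$. Finally, for a real 1-form $\alpha$ we set
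\[
  Q(\alpha)=\int_Y\alpha\wedge d\alpha .
\]

\medskip\noindent
{\bf The sign of $Q$:}\,
The first lemma is the only step that uses a filling of the deformed structure.
It is a reformulation of the non-negativity of the CR Paneitz operator, and the
idea of its proof is Takeuchi's~\cite{Tak}. He extends functions harmonically
for a complete K\"ahler metric. We can use any Hermitian metric that is smooth
up to the boundary, because the additional boundary term has a favorable sign.

\begin{lemma}\label{neg}
Let $\Phi$ be embeddable, and let $\alpha\in W^s$ be a real 1-form with
$\theta\wedge d\alpha=0$. If $(du+\alpha)^\Phi=0$ for some complex function
$u\in W^s$, then $Q(\alpha)\le0$.
\end{lemma}

\begin{proof}
Let $X$ be a compact complex surface, without closed components, bounded by the
deformed structure. By strict pseudoconvexity, $\theta\wedge d\theta$ gives the
boundary orientation. Let $\gamma$ be a smooth positive $(1,1)$-form on $X$, let
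$d^c=i(\overline\partial-\partial)$, and write $u=a+ib$ with $a,b$ real. The
Dirichlet problem
\[
  \gamma\wedge dd^c\tilde b=0\ \text{ in }X,\qquad \tilde b|_Y=b,
\]
is a real, scalar elliptic problem with no term of order zero. By the maximum
principle and Schauder theory it has a solution $\tilde b\in\mathcal C^3(X)$.
The complex Hessian of $\tilde b$ is a $2\times2$ Hermitian matrix with
$\gamma$-trace zero, so its determinant is non-positive. That is,
$dd^c\tilde b\wedge dd^c\tilde b\le0$.

Let $\beta$ be the pull-back of $d^c\tilde b$ to $Y$. It agrees with $i\,db$ on
$\bZ+\phi Z$. The real form $\alpha+da+\beta$ therefore annihilates this vector
and its conjugate, and so $-\beta=\alpha+da+\lambda\theta$ for a real function
$\lambda$. By Stokes' theorem, first on $X$ and then on $Y$,
\[
  0\ge\int_X dd^c\tilde b\wedge dd^c\tilde b=Q(\beta)
  =Q(\alpha)+2\int_Y\lambda\,\theta\wedge d\alpha+\int_Y\lambda^2\,dV
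  \ge Q(\alpha).\qedhere
\]
\end{proof}

The second lemma involves only the reference structure.

\begin{lemma}\label{pos}
Every $f\in\cK\cap W^s$ satisfies $\theta\wedge d\alpha_f=0$. There is a closed
complex subspace $\cP\subset\cK\cap W^s$ of finite codimension such that
$Q(\alpha_f)>0$ for all non-zero $f\in\cP$.
\end{lemma}

\begin{proof}
For every smooth function $u$ we have
$\int_Y\theta\wedge du\wedge\overline f\omega=i(\dbb u,f)=0$. Hence
$\theta\wedge\overline f\omega$ is closed. As $d\theta\wedge\omega=0$, this says
that $\theta\wedge d(\overline f\omega)=0$. Taking real parts gives the first
claim.

If $w$ is supported in a chart, then
\[
  \alpha_w\wedge d\alpha_w
  =(w\,T\overline w-\overline w\,Tw)\,\theta\wedge\omega\wedge\bom+O(|w|^2)\,dV .
\]
Since $\theta\wedge\omega\wedge\bom=-i\,dV$, identity~\eqref{basic} gives
\[
  Q(\alpha_w)=2\|\bZ w\|^2-2\|Zw\|^2+O(\|w\|^2).
\]
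Choose finitely many real cutoffs $\chi_j$, supported in charts, with
$\sum\chi_j^2=1$. Then $Q(\alpha_f)=\sum Q(\alpha_{\chi_jf})$, because
$\alpha_f\wedge\alpha_f=0$. The equation $Zf=\kappa f$ gives
$\|Z(\chi_jf)\|\le C\|f\|$. With~\eqref{sub} we obtain a $c>0$ such that
\[
  Q(\alpha_f)\ge c\|f\|_{1/2}^2-C\|f\|^2\qquad\text{for }f\in\cK\cap W^s.
\]
Let $\cP$ consist of the $f\in\cK\cap W^s$ that are orthogonal to the first $N$
eigensections of a fixed elliptic Laplacian on $(0,1)$-forms. For $N$ large,
$C\|f\|^2\le\frac c2\|f\|_{1/2}^2$ on $\cP$.
\end{proof}

Together the two lemmas show that, for every embeddable $\Phi$,
\begin{equation}\label{key}
  u\in W^s,\quad f\in\cP,\quad(du+\alpha_f)^\Phi=0
  \qquad\Longrightarrow\qquad f=0,\quad u\in\cH_1 .
\end{equation}

\medskip\noindent
{\bf An operator of index zero:}\,
For any deformation $\Phi$, embeddable or not, decompose $g$ as
in~\eqref{hodge} and define the real-linear operator
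\begin{equation}\label{A}
  A_\Phi g=(du+\alpha_f)^\Phi=Lu+f+\phi\overline f=g+\phi\,(Zu+\overline f).
\end{equation}
Below, $P$ always denotes a classical scalar pseudodifferential operator whose
kernel is compactly supported in a chart. We often use that its commutator with
a first order differential operator has at most the order of $P$.
Applying~\eqref{basic} to $Pu$, with $P$ of order $s$ and $g$ smooth, we find
\[
  \|PZu\|\le C\bigl(\|\dbb u\|_s+\|u\|_{s+1/2}\bigr)\le C'\|g\|_s .
\]
Thus $A_\Phi$ is bounded on $W^s$.

\begin{lemma}\label{fred}
If $k=\|\Phi\|_{L^\infty}<1$, then $A_\Phi:W^s\to W^s$ is Fredholm of index
zero.
\end{lemma}

\begin{proof}
It suffices to prove, for each such $\Phi$ and all smooth $g$, that
\begin{equation}\label{apriori}
  \|g\|_s\le C_\Phi\bigl(\|A_\Phi g\|_s+\|g\|_{s-1/2}\bigr).
\end{equation}
Indeed, $A_{t\Phi}$, $0\le t\le1$, is then a norm continuous path of
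semi-Fredholm operators that starts at the identity, and the index is constant
along such a path.

If~\eqref{apriori} fails, there is a sequence of smooth forms $g$ with
$\|g\|_s=1$ and $\|A_\Phi g\|_s+\|g\|_{s-1/2}\to0$. We omit the sequence index.
By~\eqref{est},
\begin{align*}
  (v,u,f)&\ \text{ is bounded in }\ W^{s+1}\times W^{s+1/2}\times W^s,\\
  (v,u,f)&\ \text{ tends to $0$ in }\ W^{s+1/2}\times W^s\times W^{s-1/2}.
\end{align*}
We shall show that $g\to0$ in $W^s$. In equations between functions, $o(1)$
denotes a sequence tending to zero in $L^2$.

Following Kohn~\cite{Kohn85}, we divide $T^*Y\setminus0$ according to the sign
of the symbol $\tau$ of $-iT$. We say that $h\to0$ in $W^m$ \emph{on} a conic
set if, at each of its points, some $P$ of order $m$ is elliptic and satisfies
$Ph=o(1)$. Our sequences all tend to zero in $L^2$, so a microlocal parametrix
then gives $Ph=o(1)$ for every $P$ of order $m$ microsupported in the set. In
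particular, convergence on all of $T^*Y\setminus0$ is convergence in $W^m$.

Both $Z$ and $L$ are elliptic where $\tau=0$. If $P$ has order $m$ and
microsupport in $\{\pm\tau>0\}$, then $\pm\tau$ agrees near the microsupport
with a positive elliptic symbol. Hence, if $h\to0$ in $W^m$,
identity~\eqref{basic} and G\aa rding's inequality give a $c>0$ such that
\begin{equation}\label{gar}
  \pm\bigl(\|Zw\|^2-\|\bZ w\|^2\bigr)\ge c\|w\|_{1/2}^2-o(1),\qquad w=Ph.
\end{equation}

\smallskip\noindent
\emph{Step 1: $f\to0$ in $W^s$ on $\{\tau\ge0\}$.}
Where $\tau=0$, this follows from $Zf=\kappa f$ by ellipticity. If $P$ has order
$s-\frac12$ and microsupport in $\{\tau>0\}$, then
$ZPf=[Z,P]f+P(\kappa f)=o(1)$, and~\eqref{gar} gives $\|Pf\|_{1/2}\to0$.

\smallskip\noindent
\emph{Step 2: $f\to0$ in $W^s$ and $u\to0$ in $W^{s+1/2}$ on $\{\tau<0\}$.}
Let $P$ have order $s$ and microsupport in $\{\tau<0\}$, and put $w=Pu$. Then
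$w=o(1)$, while $Zw$, $\bZ w$ and $Pf$ are bounded in $L^2$. Complex conjugation
reverses the sign of covectors, so $P(\phi\overline f)=o(1)$ by Step~1. Applying
$P$ to~\eqref{A} now gives
\[
  \bZ w+Pf=-\phi Zw+o(1).
\]
Since $\bZ^*f=0$, we have $(\bZ w,Pf)=(w,[\bZ^*,P]f)\to0$. Taking norms and
using~\eqref{gar},
\[
  \|\bZ w\|^2+\|Pf\|^2\le\|Zw\|^2+o(1)\le\|\bZ w\|^2-c\|w\|_{1/2}^2+o(1).
\]
Thus $\|Pf\|$ and $\|Pu\|_{1/2}$ tend to zero, as claimed.

By Steps 1 and 2, $f\to0$ in $W^s$. Hence $Lu\to0$ in $W^s$, by~\eqref{A}. By
ellipticity, $u\to0$ in $W^{s+1/2}$ on $\{\tau=0\}$ as well.

\smallskip\noindent
\emph{Step 3: $u\to0$ in $W^{s+1/2}$ on $\{\tau>0\}$.}
Let $P$ have order $s+\frac12$ and microsupport in $\{\tau>0\}$, and put $w=Pv$.
Then $w=o(1)$, and $w$ is bounded in $W^{1/2}$. Since $PLu\to0$ in $W^{-1/2}$
and $[L,P]u$ is bounded in $L^2$,
\[
  (Pu,L^*w)=(PLu,w)+([L,P]u,w)\longrightarrow0 .
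\]
From $u=\bZ^*v$ and the definition of $L$ we have
\[
  Pu=-Zw+o(1),\qquad L^*w=-Zw-\overline\phi\,\bZ w+o(1).
\]
In particular $Zw$ is bounded in $L^2$, and $\|\bZ w\|\le\|Zw\|+o(1)$
by~\eqref{gar}. Therefore
\[
  \Re(Pu,L^*w)\ge(1-k)\|Zw\|^2-o(1).
\]
It follows that $Zw=o(1)$, and so $Pu=o(1)$.

\smallskip
We now know that $u\to0$ in $W^{s+1/2}$. Let $P$ be any operator of order $s$,
and put $w=Pu$. Then~\eqref{basic} gives $\|Zw\|=\|\bZ w\|+o(1)$, while
$Lw=o(1)$ gives $\|\bZ w\|\le k\|Zw\|+o(1)$. Hence $\bZ w=o(1)$. This shows that
$\dbb u\to0$ in $W^s$. So $g=\dbb u+f\to0$ in $W^s$, contradicting $\|g\|_s=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M$ be the complex codimension of $\cP$ in $\cK\cap W^s$. It was chosen
without reference to any deformation. Let $\Phi$ be embeddable, and let $B$ be
the restriction of $A_\Phi$ to those $g\in W^s$ whose component $f$ lies in
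$\cP$. These form a closed subspace of real codimension $2M$, so by
Lemma~\ref{fred}
\begin{equation}\label{indB}
  \dim_\bbR\coker B-\dim_\bbR\ker B=2M .
\end{equation}

If $Bg=0$, then~\eqref{key} shows that $g=\dbb u$ with
$u\in\cH_1\cap\cH_0^\perp$. Hence
\begin{equation}\label{ker}
  \dim_\bbR\ker B\le2\dim(\cH_1\cap\cH_0^\perp).
\end{equation}

Next let $V$ be the real subspace of those $h\in\cH_0\cap\CI$ for which $Lh$
lies in the range of $B$. Its codimension in $\cH_0\cap\CI$ is at most
$\dim_\bbR\coker B$. If $h\in V$, then $Lh=(du+\alpha_f)^\Phi$ for some
$f\in\cP$ and some $u\in W^s$ orthogonal to $\cH_0$. Applying~\eqref{key} to
$u-h$ gives $h-u\in\cH_1$. Thus $h=(h-u)+u$ is orthogonal to
$\cH_0\cap\cH_1^\perp$. The orthogonal projection of $\cH_0\cap\CI$ to the
finite dimensional space $\cH_0\cap\cH_1^\perp$ is onto, by density, and we have
just seen that it annihilates $V$. Hence
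\begin{equation}\label{coker}
  2\dim(\cH_0\cap\cH_1^\perp)\le\dim_\bbR\coker B .
\end{equation}
Inserting \eqref{ker} and~\eqref{coker} into~\eqref{rind}, and
using~\eqref{indB}, we conclude that $\Rind(\cS_0,\cS_1)\le M$.
\end{proof}

\noindent
{\bf Remarks on the Constant and the Method:}\,
The proof allows $M$ to be the codimension of any closed complex subspace of
$\cK\cap W^s$ on which $Q(\alpha_f)$ is positive definite. Consider the unit
sphere in $\bbC^2$, with $\omega=z_1dz_2-z_2dz_1$. Here $f\in\cK$ exactly when
$\overline f$ is the boundary value of a holomorphic function $F$ on the ball.
The holomorphic 2-form
\[
  \Omega=d(F\omega)=(2F+z_1\partial_{z_1}F+z_2\partial_{z_2}F)\,dz_1\wedge dz_2
\]
vanishes identically only if $F$ does, and
$Q(\alpha_f)=2\int_{|z|<1}\Omega\wedge\overline\Omega$. So we may take $M=0$.
This agrees with the bound
\[
  \dim H^{0,1}(X_0)
  +\tfrac14\bigl(\operatorname{sig}[X_0]+\chi[X_0]+b_1(Y)-1\bigr)
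\]
that the argument of~\cite{EpIV} gives in terms of a filling $X_0$ of the
reference structure. We do not compare the two constants in general, and our
argument does not reprove the index formula.

On forms with $\theta\wedge d\alpha=0$, $Q$ is the quadratic form of the middle
operator in Rumin's complex~\cite{Rumin}. For CR Seifert manifolds, the special
role of holomorphic 2-forms in the spectrum of that operator was found by
Biquard, Herzlich and Rumin~\cite{BHR}, and this suggested Lemma~\ref{pos}. The
study of embeddability by correcting the CR-functions of a reference structure
goes back to Burns and Epstein~\cite{BE}.

\end{document}
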